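\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Specht modules with abelian vertices in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of characteristic $2$, we determine all partitions $\mu$ for which every indecomposable summand of the Specht module $S^\mu$ has abelian vertices. Apart from $(2,2)$, they form an explicit three-parameter family of $4$-cores. We decompose the corresponding Specht modules into Young modules, and so obtain the complete list of indecomposable Specht modules with abelian vertices in characteristic $2$. This extends K.~J.~Lim's classification from $2$-regular partitions to all partitions. It also answers his question whether such a vertex can have $\mathbb{Z}/4$ as a direct factor: it cannot.
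\end{abstract}

\maketitle

\section{Introduction}

The vertices of an indecomposable module, introduced by J.~A.~Green \cite{Gr1}, are the smallest subgroups from which the module can be recovered as a summand of an induced module. For the Specht modules $S^\mu$ of the symmetric groups, general lower bounds for the vertices are due to M.~Wildon \cite{W2} and E.~Giannelli \cite{Gi}. In characteristic $2$, vertices have been computed for hook partitions \cite{MP,W1} and for the partitions $(n-2,2)$ \cite{DE}. This characteristic has a difficulty of its own: when $\mu$ is $2$-singular, $S^\mu$ may have non-scalar endomorphisms and may decompose \cite{Mu,DF,DG}.

Wildon \cite{W1} determined the Specht modules with cyclic vertices, and K.~J.~Lim \cite{Lim} took up the abelian case. Lim proved that if $S^\mu$ is indecomposable with an abelian vertex $Q$ in characteristic $p$, then $\mu$ is a $p^2$-core. When $p$ is odd or $\mu$ is $2$-regular, he showed that $Q$ is elementary abelian of rank equal to the $p$-weight of $\mu$. For $p=2$ and $2$-regular $\mu$ he also proved that every $4$-core gives an abelian vertex. This converse fails for $2$-singular partitions such as $(4,1,1)$, and for these his method does not exclude direct factors of $Q$ that are cyclic of order $4$. He asked whether such factors occur, and he asked for a classification of the indecomposable Specht modules with abelian vertices \cite[Questions 6.4 and 6.3]{Lim}.

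In this article we answer the first question, and we carry out the classification in characteristic $2$. We assume neither regularity nor indecomposability. The partitions that occur are $(2,2)$ and the $4$-cores that are $2$-quotient separated in the sense of G.~James and A.~Mathas \cite{JM1} (see also \cite[\S8.2]{DF}). The latter label direct sums of Young modules. The closest earlier results on such decompositions are those of S.~Donkin and H.~Geranios \cite{DG}, those of Y.~Jiang \cite{Ji} for hooks and for weight $2$, and the decomposition found by C.~Bessenrodt, C.~Bowman and L.~Sutton \cite{BBS} for the complex Hecke algebra at $q=-1$.

The main task is to exclude all the other $4$-cores. Dimensions do not rule them out, and the lower bounds of \cite{W2,Gi} give only abelian subgroups for them. We first take the cohomology of $S^\mu$ with respect to a square-zero operator on two or four letters. This preserves the property of having abelian vertices. By computing the cohomology in the category of polynomial representations of a general linear group, we find inside it a smaller Specht module to which Wildon's argument applies. One infinite family escapes this method. For that family we show that $S^\nu$ is a summand of a Brauer quotient of $S^{2\nu}$.

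Notation and background are collected in \S\ref{S:prelim}. The main results are stated in \S\ref{S:main} and proved in \S\ref{S:proofs}. In \S\ref{S:apps} we give some consequences, including a negative answer to the remaining question of \cite{Lim}, which concerns odd primes. In \S\ref{S:questions} we say what is left open.

\section{Preliminaries}\label{S:prelim}

Throughout, $F$ is a field of characteristic $p>0$, and modules are finite dimensional. We take $p=2$ except in \S\ref{ss:vertices}, \S\ref{ss:schur}, Lemma \ref{L:functor} and \S\ref{S:apps}. Our general references are \cite{Ja,JK,Gr2}.

\subsection{Vertices and Brauer quotients}\label{ss:vertices}
Let $G$ be a finite group. We say that an $FG$-module $M$ \emph{has abelian vertices} if each of its indecomposable summands has abelian vertices. Equivalently, $M$ is a summand of a direct sum of modules induced from abelian $p$-subgroups. This property passes to summands, to duals and, by the Mackey formula, to restrictions.

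The property is also equivalent to the splitting of the natural map $\bigoplus_Q\Ind_Q^G\Res^G_QM\to M$, where $Q$ runs over the abelian $p$-subgroups. So it is unaffected by field extension. Specht and Young modules are defined over the prime field, and Young modules are absolutely indecomposable. We may therefore assume that $F$ is algebraically closed. Then the dimension of an indecomposable module with vertex $Q$ is divisible by the $p$-part of $|G:Q|$ \cite{Gr1}.

For a $p$-subgroup $Q$, we write $M(Q)$ for the Brauer quotient of $M$, which is a module for $N_G(Q)/Q$. An element $x\in(FG)^Q$ acts on $M(Q)$ through its image $\Br_Q(x)$ under the Brauer homomorphism. On $p$-permutation modules, Brauer quotients commute with outer tensor products.

\begin{thm}[\cite{Br1}]\label{T:Broue}
If $M$ is indecomposable with trivial source, then $M(Q)\neq0$ if and only if $Q$ is contained in a vertex of $M$. The map $M\mapsto M(Q)$ is a bijection from the isomorphism classes of such modules with vertex $Q$ to those of the indecomposable projective $F[N_G(Q)/Q]$-modules.
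\end{thm}

\subsection{Schur modules}\label{ss:schur}
Let $\mu/\nu$ be a skew diagram with $k$ boxes and let $U$ be a free module over a commutative ring. We write $\nabla^{\mu/\nu}(U)$ for the Schur module of \cite{ABW}, indexed so that a row gives a symmetric power and a column gives an exterior power. When $U$ has rank $k$, its $(1^k)$-weight space is the skew Specht module $S^{\mu/\nu}$. If $\mu/\nu$ is the union of two diagrams sharing no row or column, then $\nabla^{\mu/\nu}(U)$ is the tensor product of their Schur modules. In that case $S^{\mu/\nu}$ is induced from the outer tensor product of their Specht modules.

\begin{thm}[{\cite[Theorem II.4.11]{ABW}}]\label{T:ABW}
Let $X$ and $U$ be free modules of finite rank. The part of $\nabla^\mu(X\oplus U)$ of degree $m$ in $X$ has a natural filtration with one factor $\nabla^\nu(X)\otimes\nabla^{\mu/\nu}(U)$ for each $\nu\subseteq\mu$ of size $m$. If $\nu\lhd\kappa$ in the dominance order, then the factor labelled by $\nu$ lies below the factor labelled by $\kappa$.
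\end{thm}

Let $n=|\mu|$. On taking weight spaces, we see that the restriction of $S^\mu$ to $\sym{m}\times\sym{n-m}$ is filtered in the same order by the modules $S^\nu\boxtimes S^{\mu/\nu}$.

Now let $X=F^m$. For a polynomial $\GL(X)$-module $K$ of degree $m$, we write $K^\circ$ for its $(1^m)$-weight space. The functor $K\mapsto K^\circ$ is exact and takes values in $F\sym{m}$-modules. For a partition $\kappa$ of $m$, the module $\Sym^\kappa X=\bigotimes_i\Sym^{\kappa_i}X$ is injective among polynomial modules of degree $m$. The inclusion $\nabla^\kappa(X)\subseteq\Sym^\kappa X$ gives the usual inclusion of $S^\kappa$ in the permutation module $M^\kappa$ on tabloids.

\subsection{Symmetric groups in characteristic two}\label{ss:sym}
We write $\mu'$ for the conjugate of $\mu$, so that $S^{\mu'}\cong(S^\mu)^*$ \cite[Theorem 8.15]{Ja}. Sums and multiples of partitions are taken part by part.

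The $2$-cores are the staircases $\delta_c=(c,c-1,\ldots,1)$ for $c\geq0$. Two partitions of $n$ label Specht modules in the same block exactly when they have the same $2$-core, or equivalently the same number of boxes of each residue modulo $2$. If $\mu$ has $2$-weight $w$, then it has exactly $w$ even hook lengths, and a defect group of its block moves $2w$ letters.

As in \cite{Lim}, $V_1(2)^w$ is the subgroup generated by $w$ disjoint transpositions, and $V_2(2)$ is the normal Klein four-subgroup of $\sym4$. The Young module $Y^\lambda$ is self-dual, has trivial source and contains $S^\lambda$. The indecomposable projective $F\sym{w}$-modules are the $Y^\nu$ with $\nu$ $2$-restricted.

Let $\tau$ be a $2$-core of size $\ell$, and let $n=\ell+2w$. Put
\[
s_k=(\ell+2k-1,\ \ell+2k),\qquad E=\langle s_1,\ldots,s_w\rangle ,
\]
so that $N_{\sym n}(E)/E\cong\sym\ell\times\sym w$. For $0\leq k\leq w$, let $\epsilon_k$ be the block idempotent of $\sym{\ell+2k}$ labelled by $\tau$. We use the same symbol over $F$ and over the $2$-adic integers $\mathbb{Z}_2$. The $\epsilon_k$ commute with each other and with $E$.

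\begin{thm}\label{T:known}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] \cite{Br2,Pu} $\Br_E(\epsilon_k)=\epsilon_0$ for $0\leq k\leq w$.
\item[(ii)] \cite{Er} If $\nu$ is a $2$-restricted partition of $w$, then $Y^{\tau+2\nu}$ has vertex $E$, and $Y^{\tau+2\nu}(E)\cong S^\tau\boxtimes Y^\nu$.
\item[(iii)] \cite[Corollary 4.6]{Lim}, based on \cite{JM2}. If $\mu$ is a $2$-regular $4$-core, then $S^\mu\cong Y^\mu$.
\end{enumerate}
\end{thm}

\subsection{A family of $4$-cores}\label{ss:family}
A triple $(a,b,c)$ of non-negative integers is \emph{admissible} if $a+b\leq c+1$. For such a triple, let $\mu(a,b,c)$ be the partition whose diagram is the union of the diagrams of
\[
\delta_c+2\delta_a\qquad\text{and}\qquad(\delta_c+2\delta_b)'.
\]
It has $2$-core $\delta_c$ and $2$-weight $|\delta_a|+|\delta_b|$, and its conjugate is $\mu(b,a,c)$. For example, $\mu(2,0,1)=(5,2)$ and $\mu(1,1,1)=(3,1,1)$. The skew diagram $\mu(a,b,c)/\delta_c$ is the union of
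\begin{equation}\label{E:arms}
\alpha=\mu(a,0,c)/\delta_c\qquad\text{and}\qquad\beta=\mu(0,b,c)/\delta_c .
\end{equation}
Here $\alpha$ lies in rows $\leq a$ and columns $>b$, while $\beta$ lies in rows $>a$ and columns $\leq b$.

The \emph{boundary sequence} $(x_i)_{i\in\mathbb{Z}}$ of a partition $\mu$ has $x_i=1$ if $i=\mu_k-k$ for some $k\geq1$, and $x_i=0$ otherwise. Read from left to right, the $1$s give the rows from bottom to top. The length of a row is the number of $0$s before it. The \emph{word} of $\mu$ is the part of the sequence from the first $0$ to the last $1$. Conjugation reverses the word and interchanges $0$ and $1$.

A subdiagram of $\mu$ is \emph{removable} if its complement is the diagram of a partition. Removable horizontal dominoes, vertical dominoes and $2\times2$ squares correspond to occurrences of $001$, $011$ and $0011$ respectively. The partition is a $4$-core if and only if
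\begin{equation}\label{E:core}
x_i=0\ \Longrightarrow\ x_{i+4}=0\qquad\text{for all }i.
\end{equation}

The word of $\mu(a,b,c)$ is
\begin{equation}\label{E:words}
\begin{aligned}
&(0111)^b\,(01)^{c-a-b}\,(0001)^a&&\text{if }c\geq a+b,\\
&\big[(0111)^{b-1}011\big]\,\big[001(0001)^{a-1}\big]&&\text{if }c=a+b-1.
\end{aligned}
\end{equation}
In the second line, the first bracket is omitted if $b=0$ and the second is omitted if $a=0$. These words give sequences satisfying \eqref{E:core}, so $\mu(a,b,c)$ is a $4$-core.

\section{Main results}\label{S:main}

In the three theorems below, $F$ is any field of characteristic $2$.

\begin{thm}\label{T:1}
For an arbitrary partition $\mu$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every indecomposable summand of $S^\mu$ has abelian vertices.
\item[(ii)] Every indecomposable summand of $S^\mu$ has elementary abelian vertices.
\item[(iii)] Either $\mu=(2,2)$, or $\mu=\mu(a,b,c)$ for an admissible triple $(a,b,c)$.
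\end{enumerate}
\end{thm}

\begin{thm}\label{T:2}
Let $(a,b,c)$ be admissible. Put $w_1=|\delta_a|$, $w_2=|\delta_b|$ and $w=w_1+w_2$. Decompose the projective module
\[
\Pi=\Ind_{\sym{w_1}\times\sym{w_2}}^{\sym w}\big(S^{\delta_a}\boxtimes S^{\delta_b}\big)
\]
as $\bigoplus_\nu(Y^\nu)^{\oplus m_\nu}$, where $\nu$ runs over the $2$-restricted partitions of $w$. Then
\[
S^{\mu(a,b,c)}\cong\bigoplus_\nu\big(Y^{\delta_c+2\nu}\big)^{\oplus m_\nu}.
\]
In particular, every indecomposable summand has vertex $V_1(2)^w$, trivial source and complexity $w$.
\end{thm}

\begin{thm}\label{T:3}
The indecomposable Specht modules with abelian vertices are exactly the following.
\begin{enumerate}
\item[(i)] $S^{(2,2)}$, with vertex $V_2(2)$.
\item[(ii)] $S^{\mu(a,0,c)}\cong S^{\mu(0,a,c)}\cong Y^{\delta_c+2\delta_a}$, for $0\leq a\leq c+1$.
\item[(iii)] $S^{\mu(a,1,c)}\cong S^{\mu(1,a,c)}\cong Y^{\delta_c+2(a,a-1,\ldots,1,1)}$, for $1\leq a\leq c$.
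\end{enumerate}
In \textup{(ii)} and \textup{(iii)} the vertex is $V_1(2)^w$, where $w$ is the $2$-weight.
\end{thm}

\begin{rem}
The modules in (ii) are those of \cite[Theorem 3.3]{Lim}, and (i) is \cite[Lemma 6]{W1}. The partitions in (iii) are neither $2$-regular nor $2$-restricted. The case $a=1$ of (iii) appears in \cite{Ji}.
\end{rem}

\section{Proof of the main results}\label{S:proofs}

After four lemmas, we prove three criteria for a Specht module not to have abelian vertices. We then show that they cover every $4$-core outside the list in Theorem \ref{T:1}. Finally we study the modules in the list.

\subsection{Four lemmas}
The first lemma holds for every $p$. Fixed-point functors are a special case of its construction; these were used in a similar way in \cite{He1,Ji}.

\begin{lem}\label{L:functor}
Let $H\times R$ be a subgroup of $G$, and let $\Phi$ be an $F$-linear functor from $FR$-modules to vector spaces. If the $FG$-module $M$ has abelian vertices, then so does the $FH$-module $\Phi(\Res^G_RM)$.
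\end{lem}

\begin{proof}
The group $H$ acts on $M$ by $FR$-automorphisms, and hence acts on $\Phi(M)$. As $\Phi$ is additive, we may assume that $G=H\times R$ and that $M$ is induced from an abelian $p$-subgroup $Q$. Let $\overline Q$ be the projection of $Q$ to $H$. Then $M=FH\otimes_{F\overline Q}N$ for some $F[\overline Q\times R]$-module $N$. As an $FR$-module, this is a direct sum of copies of $N$ permuted by $H$. Hence $\Phi(M)\cong\Ind_{\overline Q}^H\Phi(N)$, and $\overline Q$ is an abelian $p$-group.
\end{proof}

The next lemma is the dimension argument of \cite{W1,Lim}, applied to all summands at once.

\begin{lem}\label{L:core}
If $S^\mu$ has abelian vertices, then $\mu$ is a $4$-core.
\end{lem}

\begin{proof}
Let $n=|\mu|$, let $w$ be the $2$-weight of $\mu$, and let $Q$ be a vertex of a summand. Then $Q$ moves at most $2w$ letters. A transitive abelian group is regular, so $|Q|$ is at most the product of the lengths of the non-trivial orbits. Each such length $d$ is a power of $2$, so $d\leq2^{d/2}$. Therefore $|Q|\leq2^w$.

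It follows that the $2$-part of $n!/2^w$ divides the dimension of every summand, and hence divides $\dim S^\mu$. By the hook formula, the $2$-part of the product of the hook lengths is at most $2^w$. Exactly $w$ hook lengths are even, so none is divisible by $4$.
\end{proof}

The third lemma adapts the proof of Wildon's lower bound \cite[Theorem 1.1]{W2} to modules that contain a Specht module. The containment must come from polynomial modules.

\begin{lem}\label{L:test}
Let $X=F^m$, and let $K$ be a polynomial $\GL(X)$-module of degree $m$ with a submodule isomorphic to $\nabla^\kappa(X)$. If $\kappa_r-\kappa_{r+1}\geq4$ for some $r\geq1$, then $K^\circ$ does not have abelian vertices.
\end{lem}

\begin{proof}
By injectivity, the inclusion $\nabla^\kappa(X)\subseteq\Sym^\kappa X$ extends to $K$. So we have $F\sym m$-homomorphisms $S^\kappa\to K^\circ\to M^\kappa$ whose composite is the inclusion.

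A $\kappa$-tableau $T$ has at least four columns of length $r$. Let $D$ be a dihedral group of order $8$ that permutes four of these columns as blocks and preserves each row. Then $D$ fixes both the tabloid $\{T\}$ and the polytabloid $e_T$. Define $F\to K^\circ$ by sending $1$ to the image of $e_T$. Define $K^\circ\to F$ by mapping to $M^\kappa$ and taking the coefficient of $\{T\}$. These are $FD$-homomorphisms, and their composite is the identity. So $\Res_DK^\circ$ has a trivial summand, whose vertex is the non-abelian group $D$.
\end{proof}

\begin{lem}\label{L:complex}
Let $C$ be a cochain complex of polynomial $\GL(X)$-modules. Suppose that $C$ has a finite filtration by subcomplexes with factors $\nabla^\nu(X)\otimes C_\nu$, where the $C_\nu$ are complexes of vector spaces. Suppose that $\kappa$ labels a factor and that
\begin{enumerate}
\item[(i)] $H^0(C_\kappa)\neq0$;
\item[(ii)] $H^0(C_\nu)=H^1(C_\nu)=0$ for the factors below it;
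\item[(iii)] $H^{-1}(C_\nu)=0$ for the factors above it.
\end{enumerate}
Then $H^0(C)$ has a submodule isomorphic to $\nabla^\kappa(X)$.
\end{lem}

\begin{proof}
Let $C'\subseteq C''$ be the terms of the filtration with quotient $\nabla^\kappa(X)\otimes C_\kappa$. Long exact sequences give $H^0(C')=H^1(C')=0$ and $H^{-1}(C/C'')=0$. Hence $H^0(C'')\cong\nabla^\kappa(X)\otimes H^0(C_\kappa)$, and $H^0(C'')\to H^0(C)$ is injective.
\end{proof}

\subsection{Three obstructions}
Let $\mu$ be a partition of $n$.

\begin{prop}\label{P:domino}
Suppose that the highest removable vertical domino of $\mu$ lies in rows $r+1$ and $r+2$, where $r\geq1$. Suppose also that $\mu_r-\mu_{r+1}\geq3$, and that $\mu$ has no removable horizontal domino below row $r$. Then $S^\mu$ does not have abelian vertices.
\end{prop}

\begin{proof}
Let $X=F^{n-2}$, let $U$ have basis $u_1,u_2$, and let $s\in\GL(U)$ interchange $u_1$ and $u_2$. Let $\cN$ be the part of $\nabla^\mu(X\oplus U)$ of degree $2$ in $U$. Write $\cN_{(2,0)}$ and $\cN_{(1,1)}$ for its weight spaces with respect to $U$. The Chevalley generators of $\mathfrak{gl}(U)$ give $\GL(X)$-homomorphisms
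\[
C:\qquad \cN_{(2,0)}\xrightarrow{\ f\ }\cN_{(1,1)}\xrightarrow{\ e\ }\cN_{(2,0)},
\]
which we place in degrees $-1,0,1$. On $U\otimes U$ these operators are given by
\[
f(u_1\otimes u_1)=u_1\otimes u_2+u_2\otimes u_1,\qquad e(u_1\otimes u_2)=e(u_2\otimes u_1)=u_1\otimes u_1 .
\]
Thus $ef=0$ in weight $(2,0)$ and $fe=1+s$ in weight $(1,1)$. The Schur algebra of degree $2$ acts faithfully on $U\otimes U$, so the same relations hold on $\cN$. In particular, $C$ is a complex.

By Theorem \ref{T:ABW}, $C$ has a filtration with factors $\nabla^\nu(X)\otimes C_\nu$, where $C_\nu$ is the corresponding complex for $\nabla^{\mu/\nu}(U)$. There are three cases.
\begin{itemize}
\item If $\mu/\nu$ is disconnected, then $\nabla^{\mu/\nu}(U)=U\otimes U$ and $C_\nu$ is acyclic.
\item If $\mu/\nu$ is a horizontal domino, then $\nabla^{\mu/\nu}(U)=\Sym^2U$. Here $f=0$ and $e$ is bijective, so the cohomology is $F$ in degree $-1$.
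\item If $\mu/\nu$ is a vertical domino, then $\nabla^{\mu/\nu}(U)=\Lambda^2U$, and the cohomology is $F$ in degree $0$.
\end{itemize}

Let $\kappa$ be obtained from $\mu$ by removing the highest vertical domino. Every other removable vertical domino gives a partition $\nu\rhd\kappa$. Every removable horizontal domino lies in one of the first $r$ rows, and so gives $\nu\lhd\kappa$. Also $H^1(C_\nu)=0$ for all $\nu$. By Lemma \ref{L:complex}, $\nabla^\kappa(X)$ embeds in $H^0(C)$.

As $H^1(C)=0$, the map $e$ is surjective, and so $\im f=\im(1+s)$. Clearly $\ker e\subseteq\ker(1+s)$. Hence $H^0(C)$ is a submodule of
\[
K=\ker(1+s)/\im(1+s),
\]
where $s$ acts on $\cN_{(1,1)}$. We have $\kappa_r-\kappa_{r+1}\geq4$, so by Lemma \ref{L:test} the module $K^\circ$ does not have abelian vertices.

Finally, $(\cN_{(1,1)})^\circ$ is $S^\mu$, with $s$ acting as the transposition $(n-1,n)$. By exactness, $K^\circ=\Phi(S^\mu)$ for the functor $\Phi=\ker(1+s)/\im(1+s)$. Apply Lemma \ref{L:functor} with $H=\sym{n-2}$ and $R=\langle s\rangle$.
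\end{proof}

The next proof uses one of the shifted cyclic subgroups from J.~Carlson's theory of rank varieties \cite{Ca}. We choose it so that its cohomology is graded by an element of order $3$.

\begin{prop}\label{P:square}
Suppose that $\mu$ is a $4$-core whose highest removable $2\times2$ square lies in rows $r+1$ and $r+2$, where $r\geq1$ and $\mu_r-\mu_{r+1}\geq2$. Then $S^\mu$ does not have abelian vertices.
\end{prop}

\begin{proof}
Let $\omega\in F$ be a primitive cube root of unity. Let $g_0,g_1,g_2$ be the involutions in $V_2(2)$, indexed modulo $3$. Choose a $3$-cycle $z\in\sym4$ with $zg_iz^{-1}=g_{i-1}$. The element
\[
u=g_0+\omega g_1+\omega^2g_2
\]
satisfies $u^2=0$ and $zuz^{-1}=\omega u$. For an $F\sym4$-module $M$ and $i\in\mathbb{Z}$, let $M^i$ be the $\omega^{i+1}$-eigenspace of $z$. Then $u$ maps $M^i$ to $M^{i+1}$, and we obtain a complex $M^\bullet$. The functor $M\mapsto M^\bullet$ is exact. Put $\Phi(M)=H^0(M^\bullet)$.

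We compute this complex for $M=S^{\mu/\nu}$, where $\mu/\nu$ has four boxes. As $\mu$ has no rim hook of length $4$, the diagram $\mu/\nu$ is either disconnected or a square.

Suppose that it is disconnected. Then $M$ is induced from a proper Young subgroup of $\sym4$. As $V_2(2)$ is transitive, the Mackey formula shows that $\Res_{V_2(2)}M$ is a direct sum of modules induced from proper subgroups. So it is a direct sum of copies of the regular module and of the modules $F[V_2(2)/\langle g_i\rangle]$. On the latter, $u$ acts as $\omega^i(1+g_{i+1})$, so $\ker u=\im u$. The same holds on the regular module, which is an extension of two copies of $F[V_2(2)/\langle g_0\rangle]$. Thus $M^\bullet$ is acyclic.

Suppose that it is a square. Then $M=S^{(2,2)}$. The group $V_2(2)$ acts trivially, so $u$ acts as zero. The eigenvalues of $z$ are $\omega$ and $\omega^2$. Thus $H^0(M^\bullet)\neq0$ and $H^{-1}(M^\bullet)=0$.

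Now let $X=F^{n-4}$ and $U=F^4$. Let $\cN$ be the $(1^4)$-weight space of $\nabla^\mu(X\oplus U)$ with respect to $U$. It is a module for $\GL(X)\times\sym4$. By Theorem \ref{T:ABW}, the complex $\cN^\bullet$ has a filtration with factors $\nabla^\nu(X)\otimes(S^{\mu/\nu})^\bullet$.

Let $\kappa$ be obtained from $\mu$ by removing the highest square. Every other removable square gives a partition $\nu\rhd\kappa$, so all factors below the one labelled by $\kappa$ are acyclic. No factor has cohomology in degree $-1$. By Lemma \ref{L:complex}, $\nabla^\kappa(X)$ embeds in $K=H^0(\cN^\bullet)$. As $\kappa_r-\kappa_{r+1}\geq4$, Lemma \ref{L:test} shows that $K^\circ=\Phi(S^\mu)$ does not have abelian vertices. Apply Lemma \ref{L:functor} with $H\times R=\sym{n-4}\times\sym4$.
\end{proof}

The third obstruction compares $S^{2\nu}$ with $S^\nu$. See \cite{He2} for other comparisons between these two modules.

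\begin{prop}\label{P:half}
Let $\nu$ be a partition of $m$. Let $\sym{2m}$ act on the letters $1,\ldots,m,1',\ldots,m'$. Let $\sigma$ interchange $i$ and $i'$ for all $i$, and let $\sym m$ permute the primed and unprimed letters simultaneously. Then $S^\nu$ is a direct summand of the $F\sym m$-module $S^{2\nu}(\langle\sigma\rangle)$. Consequently, if $S^{2\nu}$ has abelian vertices, then so does $S^\nu$.
\end{prop}

\begin{proof}
The Brauer quotient at $\langle\sigma\rangle$ is the functor $\Phi=\ker(1+\sigma)/\im(1+\sigma)$. So the last statement follows from the first and Lemma \ref{L:functor}. The functor $\Phi$ commutes with field extension, so we prove the first statement over $\mathbb{F}_2$.

The $\sigma$-fixed tabloids give a basis of $\Phi(M^{2\nu})$. Deleting the primed letters identifies $\Phi(M^{2\nu})$ with $M^\nu$. Let $\pi:\Phi(S^{2\nu})\to M^\nu$ be induced by the inclusion $S^{2\nu}\subseteq M^{2\nu}$.

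Let $\psi_i^{(k)}$ send a tabloid to the sum of all tabloids obtained by moving $k$ entries from row $i+1$ to row $i$. By the kernel intersection theorem \cite[Corollary 17.18]{Ja}, a Specht module is the intersection of the kernels of the $\psi_i^{(k)}$ with $k\geq1$. When $\psi_i^{(2k)}$ is applied to a $\sigma$-fixed tabloid, the terms that move a set not stable under $\sigma$ add up to an element of $\im(1+\sigma)$. Thus $\Phi(\psi_i^{(2k)})=\psi_i^{(k)}$. It follows that $\pi$ takes values in $S^\nu$.

For $\nu$-tabloids $A$ and $B$, let $A*B$ be the $2\nu$-tabloid whose $i$th row consists of the $i$th row of $A$ and the primed $i$th row of $B$. Extend $*$ bilinearly. For tableaux $T_1$ and $T_2$, the element $e_{T_1}*e_{T_2}$ is the polytabloid of the tableau whose columns are alternately those of $T_1$ and the primed columns of $T_2$. Hence $S^\nu*S^\nu\subseteq S^{2\nu}$.

We have $\sigma(x*y)=y*x$. So $x*x$ is fixed by $\sigma$, and $x*y+y*x=(1+\sigma)(x*y)$. Therefore $x\mapsto x*x$ induces an $\mathbb{F}_2\sym m$-homomorphism $\iota:S^\nu\to\Phi(S^{2\nu})$. If $x=\sum_Ac_AA$, then $\pi\iota(x)=\sum_Ac_A^2A=x$.
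\end{proof}

\subsection{The list is complete}

\begin{lem}\label{L:cases}
Let $\mu$ be a $4$-core. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] $\mu=\mu(a,b,c)$ for an admissible triple.
\item[(ii)] $\mu=2(k,k,k-1,k-1,\ldots,1,1)$ for some $k\geq1$.
\item[(iii)] $\mu$ or $\mu'$ satisfies the hypotheses of Proposition \ref{P:square}.
\item[(iv)] $\mu$ or $\mu'$ satisfies the hypotheses of Proposition \ref{P:domino}.
\end{enumerate}
\end{lem}

\begin{proof}
In the boundary sequence of $\mu$, let $i$ be least with $x_i=x_{i+1}=0$, and let $j$ be greatest with $x_{j-1}=x_j=1$. Then $i\neq j$. By \eqref{E:core}, every position $\geq i$ congruent to $i$ or $i+1$ modulo $4$ carries a $0$. Likewise every position $\leq j$ congruent to $j-1$ or $j$ carries a $1$.

\emph{Case 1: $i<j$.} Then $j\equiv i+3\pmod4$, and $x_i\cdots x_j=(0011)^k$ for some $k\geq1$. The last of these blocks gives the highest removable square, and $x_{j+1}=x_{j+2}=0$. If a $1$ occurs after position $j$, then there is a row above this square. That row is at least two boxes longer than the rows containing the square, so (iii) holds for $\mu$. By symmetry, if a $0$ occurs before position $i$, then (iii) holds for $\mu'$. Otherwise the word of $\mu$ is $(0011)^k$, which is (ii).

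\emph{Case 2: $i>j$.} By the choice of $i$ and $j$, we have $x_{j+1}\cdots x_{i-1}=(01)^h$ for some $h\geq0$. The entries $x_{i+2}$ and $x_{i+3}$ are not both $1$. By \eqref{E:core}, the $1$s after position $i$ therefore form an initial segment of a single residue class modulo $4$. So $x_ix_{i+1}\cdots$ has one of the forms
\[
(\mathrm{R}1)\quad(0001)^a000\cdots\ \ (a\geq0),\qquad(\mathrm{R}2)\quad001(0001)^{a-1}000\cdots\ \ (a\geq1).
\]
By symmetry, $\cdots x_{j-1}x_j$ has one of the forms
\[
(\mathrm{L}1)\quad\cdots111(0111)^b\ \ (b\geq0),\qquad(\mathrm{L}2)\quad\cdots111(0111)^{b-1}011\ \ (b\geq1).
\]
In case (R2) we have $x_{i+2}=1$, so $x_{i-2}=1$. Also $x_{i-1}=1$ by the choice of $i$. Thus $j=i-1$ and $h=0$. Similarly (L2) forces $h=0$.

By \eqref{E:words}, the pairs (L1, R1) and (L2, R2) give (i). The remaining two pairs are interchanged by conjugation, so consider (L2, R1). The word is then
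\[
(0111)^{b-1}\,011\,(0001)^a .
\]
If $a=0$, then $\mu=\mu(0,b,b-1)$. If $a\geq1$, then the displayed block $011$ gives the highest removable vertical domino, and the row above it is three boxes longer. No block $001$ starts before position $i$, so there is no removable horizontal domino below that row. Thus (iv) holds.
\end{proof}

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(iii)} in Theorem \ref{T:1}]
Suppose that $S^\mu$ has abelian vertices. Then so does $S^{\mu'}\cong(S^\mu)^*$. By Lemma \ref{L:core}, $\mu$ is a $4$-core. Propositions \ref{P:domino} and \ref{P:square} exclude cases (iii) and (iv) of Lemma \ref{L:cases}.

In case (ii), let $\nu=(k,k,\ldots,1,1)$. By Proposition \ref{P:half} and Lemma \ref{L:core}, $\nu$ is a $4$-core. If $k\geq2$, then the box $(2k-2,1)$ of $\nu$ has hook length $4$. So $k=1$ and $\mu=(2,2)$.
\end{proof}

\subsection{The modules in the list}

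\begin{proof}[Proof of Theorem \ref{T:2}]
Put $\mu=\mu(a,b,c)$ and $\tau=\delta_c$. We use the notation of \S\ref{ss:sym} and \eqref{E:arms}. Write $E=E_1\times E_2$, where $E_1$ is generated by the first $w_1$ transpositions $s_k$ and $E_2$ by the others. Let
\[
\gamma=\epsilon_0\epsilon_1\cdots\epsilon_w .
\]
This is an idempotent commuting with $E$. We write $L^\lambda$ for the Specht lattice over $\mathbb{Z}_2$, and similarly for skew diagrams.

Call a standard tableau \emph{good} if, for each $0\leq k\leq w$, its first $\ell+2k$ entries fill a partition with $2$-core $\tau$. For a partition $\lambda$ of $n$, the space $\mathbb{Q}_2\otimes\gamma L^\lambda$ is spanned by the vectors of Young's seminormal basis indexed by good tableaux. So $\dim\gamma S^\lambda$ is the number of good $\lambda$-tableaux. This number is positive if $\lambda$ has $2$-core $\tau$, since $\lambda$ can be reduced to $\tau$ by removing dominoes.

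\smallskip
\emph{Step 1: the good $\mu$-tableaux.}
For partitions $\xi\subseteq\delta_a$ and $\eta\subseteq\delta_b$, let $\lambda$ be the union of the diagrams of $\tau+2\xi$ and $(\tau+2\eta)'$. All removable boxes of $\lambda$ have residue $c+1$ modulo $2$.

Suppose that $\lambda^-\subset\lambda$ has two boxes fewer and has $2$-core $\tau$. The two boxes of $\lambda/\lambda^-$ have different residues, so they are not both removable. Hence they form a domino, and this domino lies in $\lambda/\tau$. The rows of $\tau+2\xi$ have distinct lengths, as do the columns of $(\tau+2\eta)'$. So the domino is horizontal in $\alpha$ or vertical in $\beta$, and $\lambda^-$ arises by removing one box from $\xi$ or from $\eta$. Conversely, each removable box of $\xi$ or $\eta$ gives such a $\lambda^-$.

By induction, in a good $\mu$-tableau the two letters moved by each $s_k$ fill a horizontal domino in $\alpha$ or a vertical domino in $\beta$. Moreover,
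\begin{equation}\label{E:count}
\dim\gamma S^\mu=\dim S^\tau\cdot\binom{w}{w_1}\dim S^{\delta_a}\dim S^{\delta_b}=\dim(S^\tau\boxtimes\Pi).
\end{equation}

\smallskip
\emph{Step 2: $S^\mu$ is a direct sum of Young modules.}
The $2$-core $\tau$ is the only partition in its block. So Theorem \ref{T:ABW} gives
\begin{equation}\label{E:skew}
\epsilon_0L^\mu\cong L^\tau\boxtimes L^{\mu/\tau},\qquad L^{\mu/\tau}\cong\Ind_{\sym{2w_1}\times\sym{2w_2}}^{\sym{2w}}(L^\alpha\boxtimes L^\beta).
\end{equation}

Suppose first that $b=0$. By Step 1 and the seminormal form, $E$ acts trivially on the non-zero summand $\gamma L^\mu$ of $\Res_E\epsilon_0L^\mu$. By \eqref{E:skew} and the Krull--Schmidt theorem, $\Res_EL^\alpha$ has a summand of rank one. If instead $a=0$, then each $s_k$ acts as $-1$ on $\gamma L^\mu$, and we reach the same conclusion for $L^\beta$.

In general, $L^\alpha\boxtimes L^\beta$ is a summand of the restriction of $L^{\mu/\tau}$ to $E_1\times E_2$. By the two special cases, $\Res_EL^\mu$ has a summand $Z$ of rank one.

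We now use a standard transfer argument. Let $\theta$ be an $E$-equivariant projection of $L^\mu$ onto $Z$. The relative trace $\operatorname{Tr}_E^{\sym n}(\theta)$ is an endomorphism of $L^\mu$ that factors through $\Ind_E^{\sym n}Z$. It is a scalar, because $L^\mu$ affords an absolutely irreducible character. Its trace as a linear map is $|\sym n:E|$, so the scalar is
\[
\frac{|\sym n:E|}{\dim S^\mu}=2^{-w}\prod_{(i,j)\in\mu}h_{i,j},
\]
where the $h_{i,j}$ are the hook lengths. This number is odd, since $\mu$ is a $4$-core. Hence $L^\mu$ is a summand of $\Ind_E^{\sym n}Z$.

Reducing modulo $2$, we find that $S^\mu$ is a summand of $\Ind_E^{\sym n}F=M^{(2^w,1^\ell)}$. So its indecomposable summands are Young modules with vertices contained in $E$.

\smallskip
\emph{Step 3: the Brauer quotient at $E$.}
Let $N$ be any module in the block $\epsilon_w$. By Theorem \ref{T:known}(i), we have $\Br_E(\gamma)=\Br_E(\epsilon_0)=\Br_E(\epsilon_w)$. So $\gamma$ and $\epsilon_0$ act as the identity on $N(E)$, and
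\begin{equation}\label{E:Br}
N(E)\cong(\epsilon_0N)(E)\cong(\gamma N)(E).
\end{equation}
The first isomorphism is one of $N_{\sym n}(E)$-modules, and the second is one of vector spaces.

The induced module in \eqref{E:skew} is a direct sum of subspaces indexed by the subsets of size $2w_1$ of the last $2w$ letters. Only the $E$-stable subsets contribute to the Brauer quotient at $E$. These are the unions of $w_1$ orbits of $E$, and $\sym w$ permutes them transitively. The modules $S^\alpha$ and $S^\beta$ are $2$-permutation modules, by Step 2 and \eqref{E:skew} for $\mu(a,0,c)$ and $\mu(0,b,c)$. Therefore
\begin{equation}\label{E:Br2}
S^\mu(E)\cong S^\tau\boxtimes\Ind_{\sym{w_1}\times\sym{w_2}}^{\sym w}\big(S^\alpha(E_1)\boxtimes S^\beta(E_2)\big).
\end{equation}

The partition $\mu(a,0,c)=\tau+2\delta_a$ is a $2$-regular $4$-core, so $S^{\mu(a,0,c)}\cong Y^{\tau+2\delta_a}$ by Theorem \ref{T:known}(iii). Comparing \eqref{E:Br2} for this partition with Theorem \ref{T:known}(ii) gives $S^\alpha(E_1)\cong Y^{\delta_a}\cong S^{\delta_a}$. Similarly,
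\[
S^{\mu(0,b,c)}\cong(S^{\mu(b,0,c)})^*\cong Y^{\tau+2\delta_b},
\]
and so $S^\beta(E_2)\cong S^{\delta_b}$. Thus
\begin{equation}\label{E:Br3}
S^\mu(E)\cong S^\tau\boxtimes\Pi .
\end{equation}

\smallskip
\emph{Step 4: every summand has vertex $E$.}
Fix a decomposition of $S^\mu$ into indecomposable summands $N$. By \eqref{E:Br}, each satisfies $\dim N(E)\leq\dim\gamma N$. By \eqref{E:count} and \eqref{E:Br3}, the two sides have the same sum over all $N$. So equality holds for each $N$.

By Step 2, $N\cong Y^\lambda$ for some partition $\lambda$, which must have $2$-core $\tau$. Then $\gamma N$ contains a copy of $\gamma S^\lambda\neq0$. Hence $N(E)\neq0$, and $N$ has vertex $E$ by Theorem \ref{T:Broue}.

The stated decomposition now follows from \eqref{E:Br3}, Theorem \ref{T:Broue} and Theorem \ref{T:known}(ii). An indecomposable module has the same complexity as its source \cite{AE}, and the trivial $FE$-module has complexity $w$.
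\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:1}]
The module $S^{(2,2)}$ is inflated from the simple projective module of $\sym4/V_2(2)\cong\sym3$. So it has vertex $V_2(2)$ and trivial source. Together with Theorem \ref{T:2}, this shows that (iii) implies (ii). That (ii) implies (i) is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
By Theorems \ref{T:1} and \ref{T:2}, we need only decide when $\Pi$ is indecomposable. The module $\Pi$ is unchanged when $a$ and $b$ are interchanged, so assume that $a\geq b$. If $b=0$, then $\Pi=S^{\delta_a}\cong Y^{\delta_a}$.

Suppose that $b=1$. Then $\Pi$ is induced from the simple $F\sym{w-1}$-module $S^{\delta_a}$. All addable boxes of $\delta_a$ have the same residue, so $\Pi$ lies in a single block. By Kleshchev's branching rule \cite[Theorem 11.2.8]{Kl}, each non-zero block component of a simple module induced by one step has a simple head. So $\Pi\cong Y^\nu$ for some $\nu$. The least dominant constituent of the ordinary character of $Y^\nu$ is labelled by $\nu$. Hence $\nu=(a,a-1,\ldots,1,1)$.

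Suppose that $b\geq2$. Let $\rho=(b,b-1,\ldots,3,1,1,1)$, which is to be read as $(1,1,1)$ when $b=2$. By the Littlewood--Richardson rule, the characters labelled by $\delta_a+\delta_b$ and by $\delta_a+\rho$ both occur in the ordinary character of $\Pi$. For the first, fill the added boxes of row $i$ with $i$. For the second, do the same for $i\leq b$, and put $b-1$ in the added box of row $b+1$.

In each row, the first added box has residue $a$ modulo $2$. Since $\rho$ has two more odd parts than $\delta_b$, the two partitions have different numbers of boxes of residue $a$. So $\Pi$ has non-zero components in two blocks, and is decomposable.
\end{proof}

\section{Some applications of the main results}\label{S:apps}

We can now state \cite[Theorem 3.2]{Lim} without its hypothesis on $p$ and $\mu$.

\begin{cor}
Let $p$ be any prime and let $\mu$ have $p$-weight $w$. Suppose that $S^\mu$ is indecomposable with an abelian vertex $Q$. Then $Q$ is elementary abelian of rank $w$, and $S^\mu$ has complexity $w$. Moreover, $Q$ is generated by $w$ disjoint $p$-cycles, unless $p=2$ and $\mu=(2,2)$. If $p=2$, then $S^\mu$ has trivial source.
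\end{cor}

\begin{proof}
For odd $p$ this is \cite[Theorem 3.2]{Lim}. For $p=2$ it follows from Theorems \ref{T:2} and \ref{T:3}, together with the description of $S^{(2,2)}$ above.
\end{proof}

In particular, no Specht module has an abelian vertex with a cyclic direct factor of order $4$. This answers \cite[Question 6.4]{Lim}. The same classification holds integrally.

\begin{cor}
The Specht lattice $L^\mu$ over $\mathbb{Z}_2$ has abelian vertices if and only if $\mu=(2,2)$ or $\mu=\mu(a,b,c)$ for an admissible triple.
\end{cor}

\begin{proof}
If $L^\mu$ has abelian vertices, then so does its reduction modulo $2$, and Theorem \ref{T:1} applies. Conversely, $L^{\mu(a,b,c)}$ is relatively $E$-projective by Step 2 of the proof of Theorem \ref{T:2}. The lattice $L^{(2,2)}$ is inflated from a projective lattice for $\sym4/V_2(2)$, so it is relatively $V_2(2)$-projective.
\end{proof}

Lim also asked whether, for odd $p$, every $p$-regular $p^2$-core labels a Specht module with abelian vertices \cite[Question 6.1]{Lim}. Lemma \ref{L:functor} gives a short counterexample for each $p$.

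\begin{prop}
Let $p$ be odd. The partition $\mu=(p^2+p-2,\,p-1,\,1)$ is a $p$-regular $p^2$-core, and the vertices of $S^\mu$ are not abelian.
\end{prop}

\begin{proof}
The partition has distinct parts. Its hook lengths in the first row are $1,\ldots,p^2-1$, then $p^2+1,\ldots,p^2+p-2$, and finally $p^2+p$. The others are at most $p$. So $\mu$ is a $p$-regular $p^2$-core.

Let $m=p^2+p-2$, and filter the restriction of $S^\mu$ to $\sym m\times\sym p$ as in \S\ref{ss:schur}. The top factor is $F\boxtimes S^{(p-1,1)}$. In every other factor, $\mu/\nu$ is either disconnected or a single row, so $S^{\mu/\nu}$ is either projective or trivial. Since $H^1(\sym p,F)=H^2(\sym p,F)=0$, we obtain
\[
H^1(\sym p,S^\mu)\cong F\otimes H^1(\sym p,S^{(p-1,1)})
\]
as $F\sym m$-modules.

The exact sequence $0\to S^{(p-1,1)}\to M^{(p-1,1)}\to F\to0$ does not split, and its middle term is projective. So $H^1(\sym p,S^{(p-1,1)})$ is one dimensional. Thus $H^1(\sym p,S^\mu)$ is the trivial $F\sym m$-module. Its vertices are the Sylow $p$-subgroups of $\sym m$, which are non-abelian as $m\geq p^2$. Apply Lemma \ref{L:functor}.
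\end{proof}

\section{Some further questions}\label{S:questions}

Our classification concerns characteristic $2$; we have not attempted the corresponding list for odd primes. In characteristic $2$, two matters are not settled by our arguments.

First, for a partition outside the list we show only that \emph{some} summand of $S^\mu$ has a non-abelian vertex. Other summands may still have abelian vertices, as happens for $S^{(5,1,1)}\cong F\oplus Y^{(5,2)}$.

\begin{ques}
Let $\mu\neq(2,2)$ have $2$-weight $w$. If an indecomposable summand of $S^\mu$ has an abelian vertex, must that vertex be conjugate to $V_1(2)^w$?
\end{ques}

Second, our obstructions do not identify the non-abelian vertices that they detect. For $(4,1,1)$ the vertex is a defect group \cite{MP}.

\begin{ques}
Let $\mu$ be a $4$-core that does not occur in Theorem \ref{T:1}(iii). Does some summand of $S^\mu$ have a defect group of its block as a vertex?
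\end{ques}

\end{document}
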